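# Integral points of the group attached to a Kac–Moody root datum

Claude

*Autonomous unpublished manuscript*

## Introduction

There are two classical ways to obtain a group from a root datum and a commutative ring $A$. Following Chevalley, one can take the group $H_A$ generated by a torus and by one copy of $SL_2(A)$ for each simple root. Following Kostant [Ko], one can form a ring $\mathbf O_A$ of matrix coefficients and take the group $G_A$ of its $A$-points. Lusztig described $G_A$ as the set of group-like elements in a completed modified enveloping algebra (at $v=1$) and proved [L2, 4.11]:

(I) *if the root datum has finite type and $A$ is an algebraically closed field, then $G_A$ is the connected reductive group with that root datum, and $\mathbf O_A$ is its coordinate algebra.*

In particular $G_A=H_A$ in this case. The definitions make sense for any generalized Cartan matrix $(a_{ij})$, symmetrizable or not. We shall identify $G_A$ without assuming finite type or that $A$ is a field. The matrix is called *2-spherical* if $a_{ij}a_{ji}\le3$ for all $i\ne j$; this includes all simply laced matrices, such as $E_{10}$ and $E_{11}$. Our results are the following.

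(II) *For any root datum and any valuation ring $A$ we have $G_A=H_A$. If $A$ is a field, this is Tits' Kac–Moody group.*

(III) *If the matrix is 2-spherical, then $G_A=H_A$ for any principal ideal domain $A$, and for any Dedekind domain $A$ if the root datum is simply connected.*

Both statements are sharp. If the matrix is not 2-spherical, then for the basic simply connected datum ($X=P$, see 1.1) we have $G_A\ne H_A$ for every integral domain $A$ which is not Bézout. So valuation rings are the only local domains for which (II) holds, and 2-spherical matrices are the only ones for which (III) holds. Equality can also fail over $\mathbf Z$:

(IV) *if the matrix has size two, $a_{12}a_{21}>4$ and $X=P$, then $G_{\mathbf Z}$ is not finitely generated.*

The integrality problem for Kac–Moody groups asks whether the stabilizer of the standard lattice in an integrable highest weight module is generated by the integral simple root elements. It is recorded as open in [ACM], and a version for completed groups is proved in [CLM]. By (III) the answer is yes in all 2-spherical types, and by (IV) it is no in general; see 6.6. We do not settle the remaining matrices over $\mathbf Z$. These include the case $a_{12}a_{21}=4$, which is closely related to the question of elementary generation of $SL_2(\mathbf Z[t,t^{-1}])$.

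The case of a field is a preliminary step for us. In characteristic zero and symmetrizable type its substance goes back to Kac and Peterson [KP]; see also [Mo] and [Ka]. A Kac–Moody ind-scheme over $\mathbf Z$ is constructed by another method in [BV]. Over valuation rings, Marquis and Mühlherr [MM] study the relations of $H_A$ in 2-spherical type, whereas our question is whether $H_A$ exhausts $G_A$. For discrete valuations, (II) should be compared with Hébert's description of point stabilizers in masures [He]. In affine type, (III) is close to theorems of Suslin [Su] and Stavrova [Sta] on Laurent polynomial rings.

In §1 we define $G_A$ and recall the results of Mathieu that we need. In §2 and §3 we treat fields, and in §4 valuation rings. In §5 we prove (III) by removing denominators one prime at a time. In §6 we prove (IV) by means of a height function on a product of two trees.

## Contents

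1. The algebras $\dot{\mathbf U}_A$, $\hat{\mathbf U}_A$.
2. The set $C_A$.
3. The group $G_A$.
4. Valuation rings.
5. Dedekind domains.
6. The group $G_{\mathbf Z}$.

## 1. The algebras $\dot{\mathbf U}_A$, $\hat{\mathbf U}_A$

**1.1.** A root datum consists of dual lattices $Y,X$, a finite set $I$, and elements $h_i\in Y$, $\alpha_i\in X$ such that $a_{ij}=\langle h_i,\alpha_j\rangle$ is a generalized Cartan matrix. No linear independence is assumed.

Let $P=\mathbf Z^I$, with basis $(\varpi_i)$. Put $P^+=\mathbf N^I$ and $\rho=\sum\varpi_i$. For $\zeta\in X$ put $\bar\zeta=\sum\langle h_i,\zeta\rangle\varpi_i$. The datum is *simply connected* if $\zeta\mapsto\bar\zeta$ is onto. Replacing $X,\alpha_i$ by $P,\bar\alpha_i$ gives a datum with the same matrix, referred to as $X=P$.

Roots are taken in the free abelian group $Q$ on the symbols $\alpha_i$, and $\operatorname{ht}$ denotes height. The Weyl group $W$ acts on $P\oplus Q$ by $s_i(\lambda+\nu)=\lambda+\nu-(\lambda_i+\langle h_i,\nu\rangle)\alpha_i$. A subscript $A$ on a module denotes extension of scalars.

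**1.2.** In the $\mathbf Q$-algebra with generators $\theta_i$ and the Serre relations, let $\mathbf f=\bigoplus_\nu\mathbf f_\nu$ be the subring generated by the $\theta_i^{(n)}=\theta_i^n/n!$. Let $\dot{\mathbf U}_{\mathbf Z}$ be the corresponding integral form of the modified enveloping algebra, with idempotents $1_\zeta$ $(\zeta\in X)$. Write $E_i^{(n)}=\theta_i^{(n)+}$ and $F_i^{(n)}=\theta_i^{(n)-}$. Then $E_i^{(n)}$ commutes with $F_j^{(m)}$ for $i\ne j$, and

$$E_i^{(n)}F_i^{(m)}1_\zeta=\sum_r\binom{n-m+\langle h_i,\zeta\rangle}{r}F_i^{(m-r)}E_i^{(n-r)}1_\zeta.\tag{a}$$

The map $\mathbf f\otimes\mathbf f\to\dot{\mathbf U}_{\mathbf Z}1_\zeta$, $x\otimes x'\mapsto x^+x'^-1_\zeta$, is bijective. This is the usual triangular decomposition; see [Ti], [Mq].

A unital $\dot{\mathbf U}_A$-module is *integrable* if each vector is killed by $E_i^{(n)},F_i^{(n)}$ for all large $n$. Integrable modules form a symmetric tensor category.

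**1.3.** For $\lambda\in P^+$ let $\Lambda_\lambda=\mathbf f/\sum_{i,\,n>\lambda_i}\mathbf f\theta_i^{(n)}$, and let $\eta_\lambda$ be the class of $1$. By 1.2(a) this is a quotient of a Verma module for $X=P$. It is integrable, since $\operatorname{ad}\theta_i$ is locally nilpotent and $\theta_i^{(n)}x=\sum_r(\operatorname{ad}\theta_i)^{(r)}(x)\theta_i^{(n-r)}$.

We say that $\mathbf f_\nu\eta_\lambda$ has *weight* $\lambda-\nu\in P\oplus Q$ and *depth* $\operatorname{ht}\nu$. Interchanging $E_i$ and $F_i$ gives a module ${}^\omega\Lambda_\lambda$, whose generator is denoted by $\xi_\lambda$. The comultiplication of $\mathbf f$ induces $\tau:\Lambda_{\lambda+\mu}\to\Lambda_\lambda\otimes\Lambda_\mu$.

**1.4.** Let $L_\lambda$ be $\Lambda_\lambda$ modulo torsion. For a word $\mathbf i=(i_1,\dots,i_r)$, let $L_\lambda(\mathbf i)$ be the span of the vectors $F_{i_1}^{(n_1)}\cdots F_{i_r}^{(n_r)}\eta_\lambda$. The following results of Mathieu [M1], [M2] hold for every generalized Cartan matrix. (See also [Ro, §3], [Ka, §1] and, in characteristic zero, [Ku, VIII].)

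(a) *The graded dual of $\mathbf f$ is a polynomial ring over $\mathbf Z$ on homogeneous generators. Their degrees are the positive roots, counted with multiplicity.*

(b) *$L_\lambda(\mathbf i)$ is a direct summand of the abelian group $L_\lambda$, and its character is given by Demazure's formula. It equals $L_\lambda(\mathbf j)$ for a reduced word $\mathbf j$ independent of $\lambda$.*

(c) *$\tau:L_{\lambda+\mu}\to L_\lambda\otimes L_\mu$ is a split injection of abelian groups.*

(d) *Let $k$ be an algebraically closed field and $Z$ the Bott–Samelson variety over $k$ of a reduced word $\mathbf i$. Let $\mathcal L$ be the inverse image of $\mathcal O(1)$ under $Z\to\mathbf P(L_\rho(\mathbf i)_k)$. For $n\ge0$ we have $H^0(Z,\mathcal L^n)=L_{n\rho}(\mathbf i)_k^*$, with products dual to $\tau$, and $H^j(Z,\mathcal L^n)=0$ for $j>0$.*

The variety $Z$ is smooth and projective. The action of $\mathbf G_m$ by $t^d$ in depth $d$ lifts to $Z$. It has finitely many fixed points, and these map to extremal weight lines.

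**Lemma 1.5.** *We have $\Lambda_\lambda=L_\lambda$.*

Let $k$ be an algebraically closed field, and define $M(\mathbf i)\subset\Lambda_{\lambda,k}$ in the same way as $L_\lambda(\mathbf i)$. It suffices to show that the surjection $M(\mathbf i)\to L_\lambda(\mathbf i)_k$ is always bijective.

Let $\mathbf i=(i,\mathbf j)$ and assume this for $\mathbf j$. The $SL_2$-module $M(\mathbf i)$ is generated by the Borel submodule $M(\mathbf j)$. Hence $M(\mathbf i)^*$ embeds in the space of sections of the bundle on $\mathbf P^1$ with fibre $M(\mathbf j)^*$. This bundle is a quotient of a trivial one, so its $H^1$ vanishes. Thus $\dim M(\mathbf i)\le\sum_m(m+1)\dim M(\mathbf j)_m$, where $m$ is the $h_i$-weight. By Demazure's formula this sum is the rank of $L_\lambda(\mathbf i)$. ∎

**1.6.** Let $\Pi$ be the monoid of all $\pi=(\lambda,\mu,\zeta)\in P^+\times P^+\times X$ with $\mu-\lambda=\bar\zeta$. It is finitely generated, by Gordan's lemma. Let $V_\pi={}^\omega\Lambda_\lambda\otimes\Lambda_\mu$, graded by $X$ so that $v_\pi=\xi_\lambda\otimes\eta_\mu$ has degree $\zeta$. As in [L1, 23.3] we have:

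(a) *$V_{\pi,A}$ is the quotient of $\dot{\mathbf U}_A1_\zeta$ by the left ideal generated by the $E_i^{(n)}1_\zeta$ $(n>\lambda_i)$ and the $F_i^{(n)}1_\zeta$ $(n>\mu_i)$.*

Indeed, filter this quotient by the total degree of $x^+x'^-1_\zeta$, and filter $V_{\pi,A}$ by total depth. By 1.2(a), $\Lambda_{\lambda,A}\otimes\Lambda_{\mu,A}$ maps onto the graded module associated with the quotient. The composite map to $\operatorname{gr}V_{\pi,A}$ is the identity, and (a) follows.

In particular we have module maps $\tau:V_{\pi+\pi'}\to V_\pi\otimes V_{\pi'}$ and $\delta:V_{(\lambda,\lambda,0)}\to\mathbf Z$ with $\tau(v_{\pi+\pi'})=v_\pi\otimes v_{\pi'}$ and $\delta(\xi_\lambda\otimes\eta_\lambda)=1$. By 1.4(c), $\tau$ is a split injection of abelian groups.

**1.7.** Let $\hat{\mathbf U}_A$ be the algebra of endomorphisms of the forgetful functor on integrable $\dot{\mathbf U}_A$-modules. By 1.6(a), any weight vector is an image of $v_\pi$ for large $\lambda,\mu$. Hence $g\mapsto(g_\pi)=(gv_\pi)$ identifies $\hat{\mathbf U}_A$ with $\prod_\zeta\varprojlim_{\lambda,\mu}V_{(\lambda,\mu,\zeta),A}$, the transition maps being $(1\otimes\delta)\tau$.

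Let $G_A$ be the monoid of all $g\in\hat{\mathbf U}_A$ which act by $g\otimes g$ on tensor products and by $1$ on the trivial module. Thus $G_A$ is the set of families $g_\pi\in V_{\pi,A}$ satisfying

$$\tau(g_{\pi+\pi'})=g_\pi\otimes g_{\pi'},\qquad\delta(g_{(\lambda,\lambda,0)})=1.\tag{a}$$

Let $\mathbf O_A\subset\operatorname{Hom}_A(\dot{\mathbf U}_A,A)$ be the algebra of matrix coefficients of integrable modules. It is the sum of the $\operatorname{Hom}_A(V_{\pi,A},A)$. Then $G_A$ consists of the algebra homomorphisms $\mathbf O_A\to A$ given on each of these modules by evaluation at a vector. In finite type this last condition is automatic, and we recover the objects of [L2, 1.11, 3.1, 4.1] with $v=1$.

The monoid $G_A$ is functorial in $A$. Since $\tau$ is split, we have:

(b) *if $A\subset A'$, then $G_A$ is the set of $g\in G_{A'}$ such that $g_\pi\in V_{\pi,A}$ for all $\pi$ in a fixed finite generating set of $\Pi$.*

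**1.8.** The group $T_A=\operatorname{Hom}(X,A^\times)$ embeds in $G_A$, with $t$ acting in degree $\zeta$ by $t(\zeta)$. The operators $E_i^{(n)},F_i^{(n)}$ make each lattice $V_\pi$ a representation of $SL_2$ over $\mathbf Z$, compatibly with $\tau$ and $\delta$. This gives homomorphisms $\varphi_i:SL_2(A)\to G_A$. We define $H_A$ to be the group generated by $T_A$ and the $\varphi_i(SL_2(A))$.

The images under $\varphi_i$ of the elementary and diagonal matrices are denoted by $x_i(c)=\sum c^nE_i^{(n)}$, $y_i(c)=\sum c^nF_i^{(n)}$ and $t_i(c)$. Put $\dot s_i=x_i(1)y_i(-1)x_i(1)$, and define $\dot w$ by a reduced expression of $w$. Conjugation by the $\dot w$ gives root elements $x_\gamma(c)\in H_A$ for all real roots $\gamma$. We fix signs so that $x_{\alpha_i}=x_i$ and $x_{-\alpha_i}=y_i$.

## 2. The set $C_A$

**2.1.** Let $C_A$ be the set of families $z_\lambda\in\Lambda_{\lambda,A}$ with $z_0=\eta_0$ and $\tau(z_{\lambda+\mu})=z_\lambda\otimes z_\mu$. Such a family can be *rescaled* to $(s^\lambda z_\lambda)$ by any $s\in(A^\times)^I$.

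Write $\tilde G_A$ for $G_A$ when $X=P$. It acts on $C_A$. By 1.7(a), the map $g\mapsto(g\xi,g\eta)$ gives an identification

$$\tilde G_A=\{(z',z)\in C_A\times C_A:\ \delta(z'_\lambda\otimes z_\lambda)=1\text{ for all }\lambda\},\tag{a}$$

where $z'_\lambda$ is regarded as a vector of ${}^\omega\Lambda_{\lambda,A}$.

In the rest of this section $k$ is a field and $z\in C_k$ satisfies $z_\rho\ne0$. Let $N$ be the greatest depth occurring in $z_\rho$. By 1.4(c), the greatest depth in $z_{n\rho}$ is $nN$. Put $d(w)=\operatorname{ht}(\rho-w\rho)$.

The next lemma is in substance Kato's theorem on the thick flag manifold [Ka]. We prove it by a weight estimate for local cohomology of the kind used in [Te].

**Lemma 2.2.** *There is $w\in W$ with $d(w)=N$ such that $\dot w\eta_\lambda$ has nonzero coefficient in $z_\lambda$ for every $\lambda$.*

These coefficients are multiplicative in $\lambda$, so it suffices to treat $\lambda=\rho$. We may take $k$ algebraically closed. Let $R_{n,d}$ be the dual of the depth $d$ part of $\Lambda_{n\rho,k}$. The deepest components of the $z_{n\rho}$ define a homomorphism $\chi$ from the ring $R=\bigoplus R_{n,d}$ to $k$. It is nonzero on $R_{1,N}$, and zero on $R_{n,d}$ for $d\ne nN$.

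Let $p_w\in R_{1,d(w)}$ be the coefficient of $\dot w\eta_\rho$, and let $S$ be the finite set $\{w:d(w)\le N\}$. We show:

(a) *if $n>(N+1)|S|$, then $R_{n,nN}\subset\sum_{w\in S}p_wR$.*

This forces $\chi(p_w)\neq0$ for some $w\in S$, which gives the lemma.

Choose a reduced word $\mathbf i$ such that $L_{m\rho}(\mathbf i)$ contains all vectors of depth at most $nN$, for all $m\le n$. Let $Z^\circ\subset Z$ be the open set where some $p_w$ $(w\in S)$ is nonzero. Under $t\to0$, a line tends to the line of its component of least depth. Hence $Z-Z^\circ$ is the union of the attracting cells whose fixed points map to lines $k\dot w\eta_\rho$ with $d(w)>N$. By [BB] these cells are affine spaces, and they are the successive differences of a filtration by closed subsets.

Let $Z_0$ be one of these cells and $\mathcal N$ its normal bundle. The local cohomology of $\mathcal L^m$ along $Z_0$ has an exhaustive equivariant filtration with quotients

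$$H^0\big(Z_0,\ \mathcal L^m\otimes\det\mathcal N\otimes(S^r\mathcal N^*)^*\big),\qquad r\ge0.$$

Grade everything by $\mathbf G_m$, so that $R_{m,d}$ has degree $d$. Functions on $Z_0$ have degrees $\ge0$. At the fixed point, $\mathcal N$ has positive degrees and $\mathcal L^m$ has degree $m\,d(w)$. So the local cohomology lies in degrees $\ge m(N+1)$.

For $n-|S|\le m\le n$ we have $m(N+1)>nN$. By 1.4(d), for $d\le nN$ the group $H^j(Z^\circ,\mathcal L^m)_d$ is therefore $R_{m,d}$ if $j=0$, and $0$ otherwise. The Koszul complex of the $p_w$ $(w\in S)$ ending in $\mathcal L^n$ is exact on $Z^\circ$. Its terms have no higher cohomology in degree $nN$, so its complex of sections is exact in that degree. This gives (a). ∎

**Proposition 2.3.** *After rescaling, $z=h\eta$ for a product $h$ of elements $x_i(c),y_i(c)$ with $c\in k$.*

Take $w$ as in 2.2, and rescale so that $\eta_\lambda$ has coefficient $1$ in $\dot w^{-1}z_\lambda$. These vectors are then compatible with the projections $\Lambda_{\lambda+\mu}\to\Lambda_\lambda$ between quotients of $\mathbf f$. Hence $\dot w^{-1}z=u\eta$ for a group-like element $u\in\prod_\nu\mathbf f_{\nu,k}$. Thus $u$ is a $k$-point of the polynomial ring in 1.4(a).

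If $u_\nu\ne0$, then for large $n$ the vector $z_{n\rho}$ has a nonzero component of depth $nN+\operatorname{ht}(w\nu)$. So $\operatorname{ht}(w\nu)\le0$. Thus $u$ kills every generator whose degree $\gamma$ satisfies $w\gamma>0$. The other generators $\psi_\gamma$ are indexed by the finitely many real roots $\gamma>0$ with $w\gamma<0$.

For such $\gamma$, the element $x_{-\gamma}(c)$ acts on all $\Lambda_\lambda$ as left multiplication by $\exp(c\theta_\gamma)$, where $\theta_\gamma\in\mathbf f_\gamma$ is primitive for the comultiplication. The opposite root vector preserves $\Lambda_\lambda$ and sends $\theta_\gamma\eta_\lambda$ to $\pm\langle\gamma^\vee,\lambda\rangle\eta_\lambda$. These integers have no common factor, so $\theta_\gamma$ is indivisible and $\psi_\gamma(\theta_\gamma)=\pm1$.

Let $u'=\prod_\gamma\exp(c_\gamma\theta_\gamma)$, in a fixed order. It kills the generators whose degree is made positive by $w$. Moreover $\psi_\gamma(u')$ is $\pm c_\gamma$ plus a polynomial in the $c_\beta$ of smaller height. So the $c_\gamma$ can be chosen successively to give $u'=u$. ∎

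## 3. The group $G_A$

**3.1.** For a field $k$, Tits' group $\mathcal G_k$ is generated by the group $T_k$ and symbols $x_\gamma(c)$, additive in $c$, with the following relations [Ti]:

(R1) $[x_\beta(c),x_\gamma(d)]=\prod x_{m\beta+n\gamma}(C^{\beta\gamma}_{mn}c^md^n)$ for prenilpotent pairs $\beta,\gamma$, with certain integers $C^{\beta\gamma}_{mn}$;

(R2) $\dot s_ix_\gamma(c)\dot s_i^{-1}=x_{s_i\gamma}(\pm c)$;

(R3) $tx_i(c)t^{-1}=x_i(t(\alpha_i)c)$ and $\dot s_it\dot s_i^{-1}=s_i(t)$;

(R4) $x_i(c)y_i(-c^{-1})x_i(c)=t_i(c)\dot s_i$.

These relations hold on integrable modules over $\mathbf C$. They are identities with integer coefficients and the $V_\pi$ are torsion free, so they hold in every $G_A$.

Let $U_k^\pm\subset\mathcal G_k$ be generated by the positive, respectively negative, root elements, and put $B_k^\pm=T_kU_k^\pm$. These groups belong to a twin $BN$-pair [Ti], [Mq]. In particular we have the Bruhat and Birkhoff decompositions, $B_k^+\cap B_k^-=T_k$, and $U_k^+\cap B_k^-=1$.

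Coarsening gradings along $X\to P$ defines a homomorphism $\iota:\tilde G_A\to G_A$.

**Lemma 3.2.** *Let $A$ be an integral domain. If $A$ is Bézout, or if the datum is simply connected, then $G_A=\iota(\tilde G_A)T_A$.*

Let $g\in G_A$, and work first over the fraction field. For $\pi=(\lambda,\lambda,0)$, interchanging the two factors $\Lambda_\lambda$ in $V_\pi\otimes V_\pi$ is a module map fixing $v_\pi\otimes v_\pi$. It therefore fixes $g_\pi\otimes g_\pi$, so $g_\pi$ is a nonzero pure tensor $z'_\lambda\otimes z_\lambda$.

Choose the factors for $\lambda=\varpi_i$. By 1.7(a), the others can then be normalized so that $(z',z)$ satisfies 2.1(a). Applying 1.7(a) to $\pi=(\lambda,\mu,\zeta)$ and $\pi'=(\mu,\lambda,-\zeta)$ shows that $g_\pi$ is a nonzero multiple of $z'_\lambda\otimes z_\mu$. The scalar is multiplicative in $\pi$ and equals $1$ when $\zeta=0$. Hence

$$g_\pi=t(\zeta)\,z'_\lambda\otimes z_\mu$$

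for a character $t$ of $X$.

We are still free to rescale $z$, adjusting $z'$ and $t$. If $A$ is Bézout, make each $z_{\varpi_i}$ integral and unimodular. If the datum is simply connected, choose $\zeta_i$ with $\bar\zeta_i=\varpi_i$ and make $t(\zeta_i)=1$. In both cases $z_{\varpi_i}$ and $z'_{\varpi_i}$ are integral. Then all $z_\lambda,z'_\lambda$ are integral and unimodular, and $t\in T_A$. ∎

**Theorem 3.3.** *For any root datum and any field $k$, the map $\mathcal G_k\to G_k$ is an isomorphism. If $k$ is infinite, evaluation embeds $\mathbf O_k$ in the algebra of functions on this group.*

For surjectivity we may assume $X=P$, by 3.2. Let $g=(z',z)$. By 2.3, multiplication on the left by an element of $H_k$ reduces us to $z=\eta$. Apply 2.3 to $z'$ and use the Birkhoff decomposition. We get $z'_\lambda=s^\lambda u\dot w\xi_\lambda$ with $u\in U_k^+$. Since $u$ fixes $\eta$, 2.1(a) forces $w=1$ and $s=1$. Thus $g=u$.

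For any $X$, an element of the kernel fixes $\xi_\rho\otimes\eta_\rho$. The two Bruhat decompositions show that it lies in $B_k^+\cap B_k^-=T_k$, and $T_k$ acts faithfully.

Finally, evaluate $f\in\mathbf O_k$ at $x_{i_1}(c_1)\cdots x_{i_r}(c_r)y_{j_1}(d_1)\cdots y_{j_s}(d_s)t$. The result is a polynomial in the $c,d$ and the characters of $T_k$. Its coefficients are the values of $f$ on monomials in the divided powers, and these monomials span $\dot{\mathbf U}_k$ as the words vary. This gives the last assertion. ∎

**3.4.** We show:

(a) *$G_A$ is a group for every commutative ring $A$.*

Let $g\in G_A$. By 1.7(b) we may take $A$ noetherian. Call an $A$-module $M$ good if $g$ is bijective on $V_\pi\otimes M$ for all $\pi$. Residue fields are good by 3.3. Directed unions of good modules are good. If two terms of a short exact sequence are good, so is the third.

Suppose $\mathfrak a$ is maximal among the ideals with $A/\mathfrak a$ not good. Then every finitely generated module killed by a strictly larger ideal is good. If $\mathfrak a$ is not prime, $A/\mathfrak a$ is an extension of two such modules. If it is prime, $\operatorname{Frac}(A/\mathfrak a)/(A/\mathfrak a)$ is a directed union of such modules. Both cases give a contradiction.

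Hence $A$ is good. The family $(g^{-1}v_\pi)$ satisfies 1.7(a) and is a right inverse of $g$, so (a) holds.

**3.5.** By 3.2, it suffices to prove (II) and (III) for $X=P$. *We assume $X=P$ in all the arguments below.* Then $H_A$ is generated by the $\varphi_i(SL_2(A))$. For a field $K$, the group $U_K^+$ is the stabilizer of the family $\eta$, and $U_K^-$ is that of $\xi$.

Let $A$ be a Bézout domain with fraction field $K$, and put $U_A^\pm=G_A\cap U_K^\pm$. Then

$$G_K=H_AB_K^\pm,\qquad G_A=H_AU_A^\pm.\tag{a}$$

Indeed, $SL_2(A)$ is transitive on $\mathbf P^1(K)$. So the minimal parabolic subgroups, which generate $G_K$, are the sets $\varphi_i(SL_2(A))B_K^+$. This gives the first equality. If $g=htu\in G_A$ with $h\in H_A$, $t\in T_K$, $u\in U_K^+$, then $t(\lambda)\eta_\lambda=h^{-1}g\eta_\lambda$ is unimodular. Hence $t\in T_A$, which gives the second. The other sign is symmetric.

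## 4. Valuation rings

**4.1.** Let $A$ be a valuation ring with maximal ideal $\mathfrak m$, residue field $k$ and fraction field $K$. Let $N$ be the kernel of $H_A\to G_k$. Put $N^\pm=N\cap U_K^\pm$ and $N^0=N\cap T_K$.

**Lemma 4.2.** *We have $N=N^+N^0N^-$.*

Put $D=N^+N^0N^-$. Let $N_i^+$ be the subgroup of $N$ fixing all the vectors $F_i^{(n)}\eta_\lambda$. Define $N_i^-$ similarly, using the $E_i^{(n)}\xi_\lambda$. Both are normalized by $\varphi_i(SL_2(A))$.

For $\gamma>0$, $\gamma\ne\alpha_i$, the element $x_\gamma(c)$ fixes the $F_i^{(n)}\eta_\lambda$. So any $u\in U_K^+$ acts on their span as some $x_i(c)$. If $u\in N$, then $c\in\mathfrak m$, because $uF_i\eta_{\varpi_i}=F_i\eta_{\varpi_i}+c\eta_{\varpi_i}$. Hence

$$D=N_i^+\cdot x_i(\mathfrak m)N^0y_i(\mathfrak m)\cdot N_i^-.$$

The middle factor is the product of $N^0$ with the image under $\varphi_i$ of the congruence subgroup $SL_2(A,\mathfrak m)$. It is also normalized by $\varphi_i(SL_2(A))$. Thus $D$ is stable under conjugation by $H_A$.

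It follows that $\{h\in H_A:hD=D\}$ is a normal subgroup. It contains the normal closure $N'$ of $N^0$ and the $x_i(\mathfrak m)$, so $N'\subset D$.

Lifting parameters from $k$ to $A$ defines a surjective homomorphism $\mathcal G_k\to H_A/N'$, since (R1)–(R4) hold over $A$. Its composite with reduction is an isomorphism, by 3.3. Hence $N=N'\subset D$. ∎

**Theorem 4.3.** *For any root datum and any valuation ring $A$ we have $G_A=H_A$.*

By 3.5(a), it suffices to show that any $u\in U_A^+$ lies in $H_A$. Using the other sign in 3.5(a), write $u=hu^-$ with $h\in H_A$ and $u^-\in U_A^-$.

The reduction of $h$ lies in $U_k^+U_k^-$. Lifting root elements, we obtain $h\in h^+Nh^-$ with $h^\pm\in H_A\cap U_K^\pm$. By 4.2, $u\in h^+n^+B_K^-$ for some $n^+\in N^+$. Since $U_K^+\cap B_K^-=1$, we get $u=h^+n^+$. ∎

## 5. Dedekind domains

**5.1.** In 5.1–5.5 the matrix is 2-spherical. The method of 5.3 and 5.4 comes from the congruence subgroup problem [BMS] and from Tulenbaev's patching of Steinberg groups [Tu].

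Let $R$ be a subring of a field $K$, and let $i\ne j$. The group generated by $\varphi_i(SL_2(K))$ and $\varphi_j(SL_2(K))$ is an image of a simply connected Chevalley group of rank two, so the formulas of [Ste] apply. Let $\Phi$ be its set of positive roots. For an ideal $J\subset R$, the products $\prod_{\gamma\in\Phi}x_\gamma(c_\gamma)$ with $c_\gamma\in J$ form a group $U(J)$. For $\beta\in\Phi-\{\alpha_i\}$ and $\sigma\in SL_2(K)$ we have

$$\varphi_i(\sigma)x_\beta(c)\varphi_i(\sigma)^{-1}=\prod_{\gamma\in\Phi-\{\alpha_i\}}x_\gamma(P_{\beta\gamma}(\sigma,c)),\tag{a}$$

where the $P_{\beta\gamma}$ are integral polynomials divisible by $c$. The same holds for negative roots.

**Lemma 5.2.** *There is an integer $n$ such that, for any $r\in R$, the group $L$ generated by $x_i(rR),y_i(rR),x_j(rR),y_j(rR)$ contains $U(r^nR)$.*

The case $a_{ij}=0$ is clear. Otherwise we may assume $a_{ji}=-1$ and $a_{ij}=-d$ with $1\le d\le3$. We first show:

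(a) *$L\supset U(r^neR)$ for some $n$ independent of $r$ and some $e\in1+rR$.*

We have

$$x_i(b)x_j(c)x_i(-b)=\prod_{l=0}^dx_{l\alpha_i+\alpha_j}(\pm b^lc),$$

except that for $d=3$ there is an extra factor in $x_{3\alpha_i+2\alpha_j}(cR)$. In that case the commutator of $x_j(rc)$ with $x_i(r)x_j(r)x_i(-r)$ is $x_{3\alpha_i+2\alpha_j}(\pm r^5c)$. So $L$ contains $x_{3\alpha_i+2\alpha_j}(r^5R)$.

Take the subgroup of $U(r^5R)$ with no $\alpha_i$-factor, and divide by $x_{3\alpha_i+2\alpha_j}(r^5R)$ if $d=3$. The result is $(r^5R)^{d+1}$. The elements coming from $L$ include $(\pm b^lc)_l$ for $c\in r^5R$ and $b=r,r^2,\dots,r^{d+1}$. The Vandermonde determinant of these $b$ is, up to sign, a power of $r$ times an element of $1+rR$. This gives (a).

Write $e=1-rb$. For $l\in\{i,j\}$, the element $\sigma_l=x_l(rb)y_l(-rb)x_l(rb)$ lies in $L$ and is congruent to $\dot s_l$ modulo $e$. Suppose $\beta\in\Phi-\{\alpha_l\}$ and $x_\beta(r^nR)\subset L$. For $c\in r^nR$, 5.1(a) shows that $\sigma_lx_\beta(c)\sigma_l^{-1}$ and $x_{s_l\beta}(\pm c)$ differ by an element of $U(r^nR\cap eR)=U(r^neR)$. By (a), $x_{s_l\beta}(r^nR)\subset L$. Every positive root is reached from a simple one by such steps. ∎

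**5.3.** Let $R$ be a Dedekind domain with fraction field $K$, and let $\mathfrak p$ be a nonzero prime. Put $R'=\bigcup_n\mathfrak p^{-n}$, and give $K$ the $\mathfrak p$-adic topology. Then $R'$ is dense in $K$ and $R'\cap\mathfrak p^nR_{\mathfrak p}=\mathfrak p^n$. The elementary subgroup of $SL_2(R')$ is therefore dense in $SL_2(K)$.

Let $H(m)$ be generated by the groups $\varphi_i(SL_2(R,\mathfrak p^m))$, $i\in I$. Thus $H(0)=H_R$. We show:

(a) *for any $h\in H_{R'}$ and any $m$, there is $n$ with $hH(n)h^{-1}\subset H(m)$.*

This property is preserved under products. Take first $h=x_j(c)$ with $c\in R'$, and let $\sigma\in SL_2(R,\mathfrak p^n)$. The conjugate of $\varphi_j(\sigma)$ lies in $H(m)$ for large $n$, by continuity in $SL_2$.

For $i\ne j$, 5.1(a) expresses $h\varphi_i(\sigma)h^{-1}\varphi_i(\sigma)^{-1}$ as a product of elements $x_\gamma(c_\gamma)$, $\gamma\in\Phi$. The $c_\gamma$ are polynomials in $\sigma$ over $R'$ which vanish at $\sigma=1$. So they lie in any prescribed power of $\mathfrak p$ once $n$ is large. Applying 5.2 to generators of $\mathfrak p^m$ shows that these root elements then lie in $H(m)$.

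The case $h=y_j(c)$ is symmetric. Finally, by density, any element of $SL_2(R')$ is an element of $SL_2(R,\mathfrak p^m)$ times a product of elementary matrices over $R'$. This gives (a).

**Proposition 5.4.** *In $G_K$ we have $H_{R'}\cap H_{R_{\mathfrak p}}=H_R$.*

Let $\Omega=H_{R'}/H_R$. With the topology of pointwise convergence, the permutations of $\Omega$ form a Hausdorff topological group. By 5.3(a), every point of $\Omega$ is fixed by some $H(n)$.

So for $\sigma\in SL_2(K)$ and $o\in\Omega$, the point $\varphi_i(\sigma')o$ is the same for all $\sigma'\in SL_2(R')$ close enough to $\sigma$. This extends $\varphi_i$ to a continuous action of $SL_2(K)$ on $\Omega$. Conjugating by the $\dot w$, we obtain continuous extensions of all the $x_\gamma$ from $R'$ to $K$.

We check the relations of 3.1 for these permutations.

Relations (R1) and (R2) hold for parameters in $R'$, hence for all parameters by continuity. Relation (R4) is a relation in $SL_2(K)$.

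The identity 5.1(a) and its negative analogue also extend by continuity. Taking $\sigma$ diagonal in them, we see that $t_i(b)$ conjugates $x_j(c)$ to $x_j(b^{a_{ij}}c)$, and $y_j(c)$ to $y_j(b^{-a_{ij}}c)$. For $j=i$ this holds already in $SL_2(K)$. So $t_i(b)$ acts on the image of $\varphi_j$ by a diagonal automorphism. In particular it commutes with every $t_j(b')$, so that $T_K$ acts on $\Omega$. The first half of (R3) follows. So does $t\dot s_jt^{-1}=t_j(t(\alpha_j))\dot s_j$, which is equivalent to the second half.

By 3.3 we obtain an action of $G_K$ on $\Omega$. It extends the action of $H_{R'}$, since it does so on generators. The base point is fixed by $x_i(R),y_i(R)$, hence by $x_i(R_{\mathfrak p}),y_i(R_{\mathfrak p})$, hence by $H_{R_{\mathfrak p}}$. Its stabilizer in $H_{R'}$ is $H_R$. ∎

**Theorem 5.5.** *Let the matrix be 2-spherical and let $A$ be a Dedekind domain. Assume that $A$ is principal or that the datum is simply connected. Then $G_A=H_A$.*

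For a finite set $S$ of nonzero primes, let $A_S$ be the ring of elements of the fraction field $K$ which are integral outside $S$. Let $g\in G_A$. By 3.3, $g\in H_{A_S}$ for some $S$. If $\mathfrak p\in S$, then $g\in H_{A_{\mathfrak p}}$ by 4.3. Applying 5.4 to $R=A_{S-\{\mathfrak p\}}$ removes $\mathfrak p$ from $S$. After finitely many steps, $g\in H_A$. ∎

The converse below adapts a tree argument used for $SL_2$ over Laurent polynomial rings; compare [Ab].

**Proposition 5.6.** *Let $X=P$ and suppose that $a_{ij}a_{ji}\ge4$ for some $i\ne j$. If $A$ is an integral domain which is not Bézout, then $G_A\ne H_A$.*

Let $K$ be the fraction field, and let $\mathcal P_J\supset B_K^+$ be the parabolic subgroup of type $J$. Since $s_is_j$ has infinite order, Tits' amalgam theorem [Se, II.1.7] shows that $G_K$ is the amalgam of $\mathcal P_{I-i}$ and $\mathcal P_{I-j}$ over $\mathcal P_{I-\{i,j\}}$. Let $e$ be the base edge of the associated tree. Each generator of $H_A$ fixes an end of $e$, so $H_Ae$ is a subtree.

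Choose $\sigma\in SL_2(K)$ whose first column $(b_1,b_2)$ generates a nonprincipal ideal of $A$. Put $h=\varphi_i(\sigma)$ and $g=hy_j(c)h^{-1}$. Each $g_\pi$ is a polynomial in $c$ with constant term $v_\pi$. By 1.7(b) we can choose $c\ne0$ so that $g\in G_A$.

The edges $e,\ he,\ hy_j(c)e,\ ge$ form a geodesic. If $g\in H_A$, then $he=h'e$ for some $h'\in H_A$. The stabilizer of $e$ preserves the line $K\eta_{\varpi_i}$. So $h\eta_{\varpi_i}=b_1\eta_{\varpi_i}+b_2F_i\eta_{\varpi_i}$ is proportional to the unimodular vector $h'\eta_{\varpi_i}$. This makes $(b_1,b_2)$ principal, a contradiction. ∎

## 6. The group $G_{\mathbf Z}$

**6.1.** Let $\beta:L\times L'\to\mathbf Z$ be a bilinear form on two lattices of rank two, with $|\det\beta|=M>0$. Let $\Gamma(\beta)$ be the bipartite graph whose vertices are the primitive vectors of $L$ and of $L'$, up to sign. Join $u\in L$ to $u'\in L'$ when $|\beta(u,u')|<\sqrt M/2$. We show:

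(a) *$\Gamma(\beta)$ is a forest.*

(b) *If $M=11^r$ with $r\ge1$ and $\beta$ takes the value $1$, then two distinct components of $\Gamma(\beta)$ contain edges with $|\beta|=1$.*

For (a), embed $L,L'$ in $\mathbf R^2$ with covolume $1$, so that $\beta=\sqrt M\det$. If $u_-,u,u_+$ are consecutive vertices of a cycle, then $|\det(u_-,u_+)|\ge1$ and

$$\det(u_-,u_+)\,u=\det(u,u_+)\,u_-+\det(u_-,u)\,u_+.$$

Hence $\|u\|<(\|u_-\|+\|u_+\|)/2$. This is impossible at a vertex of greatest norm.

For (b), let $\epsilon=(1+\sqrt5)/2$ and $\kappa=(3+\epsilon)^r$. Then $\kappa$ has norm $M$. It is not divisible by $11$, since $11$ splits in $\mathbf Z[\epsilon]$. By the theory of elementary divisors, we may identify $L$ and $L'$ with $\mathbf Z[\epsilon]$ so that

$$\beta(u,u')=(q-\bar q)/\sqrt5,\qquad q=\kappa u\bar u',$$

the bar denoting Galois conjugation.

We have $|q\bar q|\ge M$ and $4q\bar q\ge-5\beta(u,u')^2$. So $q\bar q>0$ on every edge. The sign of the norm is therefore constant on each component. If $\beta(u,u')=1$, then $\beta(\epsilon u,\epsilon u')=-1$. Since $\epsilon$ has norm $-1$, these two edges lie in different components.

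**6.2.** Let $I=\{1,2\}$, $m_1=-a_{21}$, $m_2=-a_{12}$, and assume $m_1m_2>4$. The buildings $\mathcal T^\pm$ of $G_{\mathbf Q}$ are trees, with edge sets $G_{\mathbf Q}/B_{\mathbf Q}^\pm$. The vertex of type $i$ on the base edge is the one fixed by $\varphi_i(SL_2(\mathbf Q))$.

By 3.5(a), any square of $\mathcal T^-\times\mathcal T^+$ has the form $(hB_{\mathbf Q}^-,h'B_{\mathbf Q}^+)$ with $h,h'\in G_{\mathbf Z}$. Put

$$d_i=|\delta(h\xi_{\varpi_i}\otimes h'\eta_{\varpi_i})|\in\mathbf N.$$

Let $\{i,j\}=\{1,2\}$. The stabilizers in $G_{\mathbf Z}$ of the base vertices of type $i$ fix $\xi_{\varpi_j}$, respectively $\eta_{\varpi_j}$, up to sign. So $d_j$ is well defined, is $G_{\mathbf Z}$-invariant, and depends only on the corner $o$ of type $(i,i)$.

Let $L$ be spanned by $\xi_{\varpi_i},E_i\xi_{\varpi_i}$, and $L'$ by $\eta_{\varpi_i},F_i\eta_{\varpi_i}$. The squares at $o$ correspond to pairs $(u,u')$ of primitive vectors of $L,L'$, each up to sign. On such a square $d_i=|\beta_o(u,u')|$, where $\beta_o(u,u')=\delta(hu\otimes h'u')$. We have

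$$|\det\beta_o|=d_j(o)^{m_i}.\tag{a}$$

To see this, put $g=h^{-1}h'$ and $\eta=\eta_{\varpi_i}$. Up to sign, $\det\beta_o$ is the coefficient of $\eta\otimes F_i\eta$ in $g(\eta\otimes F_i\eta-F_i\eta\otimes\eta)$. The vector in parentheses is a highest weight vector of weight $m_i\varpi_j$. So this coefficient equals that of $\eta_{m_i\varpi_j}$ in $g\eta_{m_i\varpi_j}$, which gives (a).

We also have:

(b) *the vertices of type $(2,2)$ with $d_1=1$ form a single $G_{\mathbf Z}$-orbit.*

By (a), the form at such a vertex is unimodular, so the vertex lies on a square with $d_1=d_2=1$. After rescaling by signs, the corresponding pair $(h\xi,h'\eta)$ satisfies 2.1(a). It defines an element of $G_{\mathbf Z}$ carrying the base square to this square.

**Theorem 6.3.** *In the situation of 6.2, the group $G_{\mathbf Z}$ is not finitely generated. In particular $G_{\mathbf Z}\ne H_{\mathbf Z}$.*

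Choose $\vartheta$ with $2/m_2<\vartheta<m_1/2$ such that $n^\vartheta\notin\mathbf Z$ for all integers $n\ge2$. The last condition excludes only countably many values.

Triangulate $\mathcal X=\mathcal T^-\times\mathcal T^+$ by joining the corners of types $(1,1)$ and $(2,2)$ in each square. Give these corners the heights $d_2^{\vartheta}$ and $d_1$ respectively, and give all other vertices height $0$. Only finitely many heights lie below any bound, and two vertices of the same height $t>1$ are never adjacent. Let $\mathcal X_{<t}$ and $\mathcal X_{\le t}$ be the full subcomplexes defined by the heights.

For a vertex $o$ of height $t>1$, let $\Gamma_o$ be the part of its link lying in $\mathcal X_{<t}$. It is the bipartite graph on the primitive vectors of $L,L'$ whose edges are the squares with opposite corner lower than $o$. Those corners are the midpoints of the edges. We have

$$H_r(\mathcal X_{\le t},\mathcal X_{<t})=\bigoplus_{o\text{ of height }t}\tilde H_{r-1}(\Gamma_o).$$

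Since $\vartheta<m_1/2$ and $1/\vartheta<m_2/2$, 6.2(a) gives $t_0>1$ such that $\Gamma_o\subset\Gamma(\beta_o)$ whenever $t>t_0$. By 6.1(a), the relative $H_2$ vanishes for these $t$. Hence $H_1(\mathcal X_{\le t})$ injects into $H_1(\mathcal X)=0$ for $t>t_0$. So $\tilde H_0(\Gamma_o)$ injects into $H_0(\mathcal X_{<t})$. In other words:

(a) *if $o$ has height $t>t_0$, distinct components of $\Gamma_o$ lie in distinct components of $\mathcal X_{<t}$.*

Suppose that $G_{\mathbf Z}$ is finitely generated. Join a vertex of the orbit in 6.2(b) to its translates under the generators by finitely many paths. Since heights are invariant, the whole orbit lies in one component of some $\mathcal X_{\le t_1}$.

Let $n$ be a power of $11$ with $n^\vartheta>\max(t_0,t_1)$. Take $\sigma\in SL_2(\mathbf Z)$ with upper left entry $n$. The square $(B_{\mathbf Q}^-,\varphi_2(\sigma)B_{\mathbf Q}^+)$ has $d_1=1$ and $d_2=n$. At its corner $o$ of type $(1,1)$, the form $\beta_o$ satisfies the hypotheses of 6.1(b). So two vertices of the orbit lie in distinct components of $\Gamma_o$. This contradicts (a). ∎

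**6.4.** We return to an arbitrary matrix, with $X=P$. For $\lambda\in P^+$, let $\Sigma_\lambda$ be the stabilizer of the lattice $\Lambda_\lambda$ in the image of $G_{\mathbf Q}$ in $GL(\Lambda_{\lambda,\mathbf Q})$.

**Proposition 6.5.** *The group $\Sigma_\lambda$ is the image of $G_{\mathbf Z}$.*

Components of the Dynkin diagram on which $\lambda$ vanishes act trivially, and we discard them. Let $g\in G_{\mathbf Q}$ stabilize $\Lambda_\lambda$. By 3.5(a) we may assume $g=tu$ with $t\in T_{\mathbf Q}$ and $u\in U_{\mathbf Q}^+$. By triangularity, $t$ acts by $\pm1$ on each weight space. So it acts as $\operatorname{sign}(t)\in T_{\mathbf Z}$, and $u$ stabilizes $\Lambda_\lambda$. It remains to show that $u\in G_{\mathbf Z}$.

Let $m$ be a highest weight vector of weight $\mu$ in a tensor power of $\Lambda_\lambda$, and suppose $\mu_i>0$. Then $m\otimes(m\otimes F_im-F_im\otimes m)$ is a highest weight vector of weight $3\mu-\bar\alpha_i$. This weight is positive wherever $\mu$ is, and also at the neighbours of $i$. Iterating, we find an indivisible highest weight vector $m$ in a tensor power of $\Lambda_\lambda$, whose weight $\mu$ has all $\mu_i>0$.

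For $w\in W$, write $u\dot w=ht'u'$ as in 3.5(a). The vector $u\dot wm=t'(\mu)hm$ is integral and indivisible, so $t'(\mu)=\pm1$. Hence $u\dot w\eta_\mu$ is integral. Put $z'=u^{-1}\xi$. Then

$$\delta(z'_\mu\otimes\dot w\eta_\mu)=\delta(\xi_\mu\otimes u\dot w\eta_\mu)\in\mathbf Z,$$

so all extremal coefficients of $z'_\mu$ are integers.

The vector $z'_{\varpi_i}$ has one coefficient equal to $1$. So there is an integer $n_i>0$ such that $n_iz'_{\varpi_i}$ is integral and indivisible. Rescaling by $(n_i)$ gives an element of $C_{\mathbf Z}$, to whose reduction modulo any prime 2.2 applies. Its extremal coefficients in degree $\mu$ are all divisible by $\prod n_i^{\mu_i}$. Hence every $n_i$ equals $1$, and $u^{-1}=(z',\eta)\in G_{\mathbf Z}$. ∎

**Corollary 6.6.** (a) *If the matrix is 2-spherical, then $\Sigma_\lambda$ is generated by the $x_i(1),y_i(1)$ $(i\in I)$, for every $\lambda\in P^+$.*

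(b) *If $|I|=2$, $a_{12}a_{21}>4$ and $\lambda\ne0$, then $\Sigma_\lambda$ is not finitely generated.*

Part (a) follows from 5.5 and 6.5.

For (b), the kernel of $G_{\mathbf Q}$ on $\Lambda_{\lambda,\mathbf Q}$ fixes $\eta_\lambda$ and the linear form $\delta(\xi_\lambda\otimes\cdot)$. So it lies in a proper parabolic subgroup of each sign, and fixes a vertex of each tree $\mathcal T^\pm$. Being normal, it acts trivially on both trees, and so lies in $T_{\mathbf Q}$. Its intersection with $G_{\mathbf Z}$ is therefore finite. Now apply 6.3 and 6.5. ∎
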